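\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sss}{\mathrm{ss}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Approximate Identities of Unitary Matrices]{Approximate Semigroup Identities of Unitary Matrices \\ and Quantum Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semigroup identities, almost laws, unitary matrices, compact Lie groups, separating words, quantum automata}

\begin{document}

\begin{abstract}
We study pairs of distinct words, without inverses, whose values are within $\eps$ of each other on all pairs of $k$ by $k$ unitary matrices. We prove that for every fixed $k \geq 2$ the shortest such pair has length $\eps^{-2+o(1)}$. This answers a question of Chen. The same holds for every compact Lie group with non-abelian identity component. It follows that a quantum automaton with two states can separate any two words of length at most $L$ with a probability gap of order $L^{-1/2}$, and that no fixed number of states improves the exponent.
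\end{abstract}

\maketitle

\par Two words form a semigroup identity for a class of matrices exactly when no automaton built from those matrices tells them apart. The length of identities is therefore the subject of the separating words problem of Goral\v{c}\'ik and Koubek \cite{GK}. Xu and Regan recently showed that the full transformation monoid on $k$ points satisfies an identity of length $\exp(O(\log^2 k))$ \cite{XR2}. The unitary group $U(k)$ contains free subgroups for $k \geq 2$, so it satisfies no identity. The question there is how close the two sides can come. This governs the separation of words by quantum automata, studied by Belovs, Montoya and Yakary{\i}lmaz \cite{BMY}.

\par If inverses are allowed, the two sides can come very close. Thom found non-trivial group words all of whose values on $U(k)$ are within $\eps$ of the identity matrix \cite{Thom}, and Elkasapy and Thom showed that a length polynomial in $\log(1/\eps)$ is enough \cite{ET}. These words are iterated commutators and do not give semigroup identities. Chen proved that for each $k$ there are distinct words without inverses whose values on $U(k)$ are uniformly arbitrarily close \cite[Theorem 2.1]{Chen}, and asked for bounds on their length, even when $k=2$ \cite[p.~20]{Chen}. (We quote this theorem and question from the account in \cite[Section 1.2]{XR2}; our proofs do not use Chen's work.)

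\par We answer the question in every dimension, with the exact exponent. For fixed $k \geq 2$, the least uniform distance on $U(k)$ between distinct words of length at most $L$ is $L^{-1/2+o(1)}$. Equivalently, accuracy $\eps$ is first reached at length $\eps^{-2+o(1)}$. The exponent does not depend on the dimension, and the matching lower bound comes from $2$ by $2$ matrices. Our $o(1)$ term is obtained by compactness and depends on $k$. We do not know whether it can be removed.

\par The paper has five sections. Section 1 fixes notation and collects standard facts, and Section 2 proves the lower bound.

\par In Section 3 we show that, in a compact simple Lie group, words without inverses can turn random elements into any prescribed constants, up to an automorphism and with high probability. We cancel errors by averaging over a finite subgroup, an idea from work on inverse-free quantum compilation \cite{BGT,BO,SCHL}. We combine conditions by commutators, as Maurer and Rhodes did for finite simple groups \cite{MR}.

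\par In Section 4 we use these constants to bring two elements of a compact Lie group much closer together, while using each of them only a few times. The basic step replaces $(p,q)$ by $(pcq,qcp)$, where $c$ is a candidate for the inverse of $p$. Xu and Regan used this step, with exact inverses, for permutations \cite[Lemma 3.4]{XR1}.

\par In Section 5 we supply the random elements by random words of increasing lengths, which gives the upper bound. We then deduce the results for compact Lie groups and quantum automata.

\section{Preliminaries}

A \emph{word} is an element of a free monoid, and a \emph{group word} is an element of a free group. We write $l(w)$ for the length of $w$. For a word $w$ over $\{a,b\}$, its value at $a \mapsto A$, $b \mapsto B$ is $w(A,B)$. When the assignment is clear we use the same symbol for a word and its value.

\par Matrices carry the operator norm. For unitary $g$ put $|g| = \|g-1\|$. This is invariant under conjugation and satisfies $|gh| \leq |g|+|h|$ and $|[g,h]| \leq 2|g||h|$. For a closed subgroup $G$ of $U(k)$ define
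\[ \delta_G(L) = \min_{u \neq v} \ \max_{A,B \in G} \|u(A,B)-v(A,B)\|, \]
where $u$ and $v$ range over the words over $\{a,b\}$ of length at most $L$.

\par For a compact Lie group $H$ we write $H^0$ for the identity component and $H^{\sss} = [H^0,H^0]$ for its semisimple part. A \emph{simple group} is a connected compact Lie group $S$ with simple Lie algebra and trivial centre. It has no normal subgroups except $1$ and $S$. We regard it as a group of orthogonal matrices through the adjoint representation, so that the compact group $\Aut(S)$ acts on it by isometries. We use the following standard facts.
\begin{enumerate}[(F1)]
\item A non-empty closed subsemigroup of a compact group is a subgroup.
\item In a connected compact semisimple Lie group, the pairs which generate a dense subgroup form an open set of full Haar measure \cite{Field}.
\item A simple group has a finite subgroup which fixes no non-zero vector of the Lie algebra. (Take the group generated by the extended Weyl group \cite{Tits} and the $r$-torsion of the maximal torus, for large $r$.)
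\item Every closed subgroup of a compact Lie group is the stabiliser of a unit vector in a finite-dimensional unitary representation \cite[Section III.4]{BtD}.
\end{enumerate}
A \emph{law} is a Borel probability measure, and convergence of laws is weak convergence. The laws on a compact metric space form a compact space, on which the mass of a closed set is upper semicontinuous and the mass of an open set is lower semicontinuous. Laws $\nu_n$ on a compact group converge to Haar measure if and only if $\int \pi \, d\nu_n \to 0$ for every non-trivial irreducible representation $\pi$. A \emph{Haar element} is a random element with Haar law, independent of everything introduced before it.

\par Let $p$ and $q$ be distinct words in $x$, $y$ and some \emph{auxiliary} letters. We call $(p,q)$ a \emph{parallel pair} if $p$ and $q$ become equal when $y$ is replaced by $x$. Its \emph{weight} is the total number of occurrences of $x$ and $y$ in $p$. Substituting one parallel pair for $(x,y)$ in another gives a parallel pair, and the weights multiply. Substituting distinct words of equal length for $x$ and $y$, and arbitrary words for the auxiliary letters, gives distinct words of equal length.

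\begin{lem} \label{parallel}
Let $(p,q)$ be a parallel pair of weight $M$, evaluated at unitary matrices.
\begin{enumerate}[(i)]
\item We have $\|p-q\| \leq M\|x-y\|$.
\item If every suffix of $p$ moves a vector $\xi$ by at most $s$, then
\[ \|(p-q)\xi\| \leq M\big(\|(x-y)\xi\| + s\|x-y\|\big). \]
\item If a second unitary assignment, marked by primes, differs from the first by at most $s$ on each letter, then
\[ \|(p-q)-(p'-q')\| \leq M\big(\|(x-y)-(x'-y')\| + l(p)s\|x-y\|\big). \]
\end{enumerate}
\end{lem}
\begin{proof}
Change $p$ into $q$ one letter at a time, from the left. This writes $p-q$ as a sum of at most $M$ terms $\pm g(x-y)h$, where $g$ is a prefix of $q$ and $h$ is a suffix of $p$. Each inequality follows term by term.
\end{proof}

\section{Matrices of Dimension Two}

The lower bound comes from a singular pair of matrices and the maximum principle.

\begin{thm} \label{lower}
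For all $L \geq 1$ we have $\delta_{SU(2)}(L) \geq (eL)^{-1/2}$.
\end{thm}
\begin{proof}
Let $u \neq v$ have length at most $L$. If their lengths differ, then $A=B=\diag(z,\bar z)$ gives $\|u-v\|=2$ for a suitable $z$ of modulus $1$. So suppose that the lengths are equal. Deleting a common prefix does not change $\|u-v\|$ on unitary matrices, so we may assume that $u$ begins with $a$ and $v$ begins with $b$. Choose $0<\phi\leq\pi/2$ with $\sin^2\phi = 1/L$, and put
\[
A_z = \begin{pmatrix} 1 & 0 \\ 0 & z \end{pmatrix}, \qquad
B_z = \begin{pmatrix} \cos\phi & -z\sin\phi \\ \sin\phi & z\cos\phi \end{pmatrix}.
\]
The $(2,1)$ entry of $v(A_z,B_z)-u(A_z,B_z)$ is a polynomial $f(z)$. At $z=0$ the word $u$ contributes $0$, and $v$ contributes $\sin\phi\cos^r\phi$, where $r \leq L-1$ counts the occurrences of $b$ after its first letter. Hence
\[ f(0) \geq L^{-1/2}(1-1/L)^{(L-1)/2} \geq (eL)^{-1/2}. \]
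By the maximum principle, $|f(z)| \geq (eL)^{-1/2}$ for some $z$ with $|z|=1$. For this $z$ both matrices are unitary with determinant $z$. Dividing both by the same square root of $z$ puts them in $SU(2)$ and leaves $\|u-v\|$ unchanged.
\end{proof}

\section{Compact Simple Groups}

Throughout this section $S$ is a simple group and $\Phi$ is a finite subgroup as in (F3). Our aim is to produce constants from Haar elements without using inverses.

\begin{lem} \label{average}
There is a constant $C_0 \geq 1$ with the following property. Let $\alpha \in \Aut(S)$ and $r \leq |\Phi|^2$. For $1 \leq i \leq r$ let $x_i,h_i \in S$ and $g_i \in \Phi$ satisfy $|x_i| \leq \Delta$ and $\|h_i-\alpha(g_i)\| \leq \eta$. Suppose that the indices can be divided into classes, on each of which $x_i$ is constant and $g_i$ runs once through $\Phi$. Then
\[ \Big|\prod_{i=1}^r h_ix_ih_i^{-1}\Big| \leq C_0(\eta+\Delta)\Delta. \]
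\end{lem}
\begin{proof}
We may assume that $\Delta$ is small. Write $x_i = 1+X_i+O(\Delta^2)$, where $X_i = \log x_i$ lies in the Lie algebra. The product equals
\[ 1+\sum_i \alpha(g_i)X_i\alpha(g_i)^{-1} + O\big((\eta+\Delta)\Delta\big). \]
The sum over each class is a vector fixed by $\alpha(\Phi)$, and so it is zero.
\end{proof}

Fix $\rho>0$ with $C_0(|\Phi|^2+2)\rho \leq 1/2$. Call $t \in S^\Phi$ a \emph{frame} if there is $\alpha \in \Aut(S)$ with $\|t_g-\alpha(g)\| \leq \rho$ for all $g \in \Phi$. Order $\Phi$ with $1$ first, and put
\[ \tau_t(x) = \prod_{g \in \Phi} t_gxt_g^{-1}, \qquad \tau(x) = \prod_{g \in \Phi} gxg^{-1}. \]
If $t$ is a frame and $|x| \leq \rho$, then Lemma~\ref{average} gives
\begin{equation} \label{twirl}
|\tau_t(x)| \leq |x|/2 \qquad\text{and}\qquad |\tau^j(x)| \leq 2^{-2^j} \quad (j \geq 0).
\end{equation}
The second inequality comes from iterating $|\tau(x)| \leq C_0|x|^2$.

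\begin{lem} \label{inverse}
Let $(t,z)$ be a random element of $S^\Phi \times S$ such that $t$ is always a frame. Then there are words $I_n$ such that $I_n(t,z) \to z^{-1}$ in probability.
\end{lem}
\begin{proof}
We first approximate each $t_g^{-1}$ by words in $t$, uniformly over all frames. Suppose that we have words $s_g$ with $|t_gs_g| \leq \Delta \leq 2\rho$ for all $g$ and all frames. To begin with we can take $s_g = t_{g^{-1}}$. Consider the digraph on $\Phi$ with an edge from $h$ to $hg$, labelled $g$, for all $h,g \in \Phi$. Given $g$, choose an Euler circuit starting at $1$, with labels $g_1,\dots,g_r$ where $g_1=g$. Put
\[ s'_g = t_{g_2}\cdots t_{g_r}s_{g_r}\cdots s_{g_1}. \]
With $h_i = t_{g_1}\cdots t_{g_{i-1}}$, the element $t_gs'_g$ is the product of the elements $h_i(t_{g_i}s_{g_i})h_i^{-1}$ for $i=r,\dots,1$. Here $h_i$ is within $|\Phi|^2\rho$ of $\alpha(g_1\cdots g_{i-1})$. The edges with a given label leave each vertex exactly once, so Lemma~\ref{average} gives $|t_gs'_g| \leq \Delta/2$. Repeating the construction gives any required accuracy.

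\par Now let $f$ range over the non-empty products of conjugates of $z$ by group words in $t$, and let $\cM$ be the closure of the set of laws of $(t,f)$. This compact set is preserved by the maps $(t,x) \mapsto (t,x^j)$ for $j \geq 1$, and by $(t,x) \mapsto (t,\tau_t(x))$. Choose a law in $\cM$ which maximises the mass of $\{x=1\}$. Suppose that this mass is less than $1$. Every element of $S$ has a positive power arbitrarily close to $1$, so for some $j \geq 1$ the set $\{x \neq 1,\ |x^j|<\rho\}$ has positive mass. Apply $(t,x) \mapsto (t,\tau_t^n(x^j))$ and take a limit point as $n \to \infty$. By \eqref{twirl} it gives greater mass to $\{x=1\}$, which is a contradiction.

\par Hence some sequence of such products $f$ tends to $1$ in probability. Write $f=hzf'$, where $h$ and $f'$ do not involve $z^{-1}$. Then $\|f'h-z^{-1}\|=|f|$. We obtain the required words by replacing each $t_g^{-1}$ in $f'h$ with a sufficiently accurate word from the first paragraph.
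\end{proof}

The next lemma does allow inverses. It gives group words which nearly vanish on a prescribed set but not elsewhere.

\begin{lem} \label{flag}
Let $K \subseteq S^m$ be non-empty, compact and invariant under the diagonal action of $\Aut(S)$. Let $t$ be a random element of $S^m$ with $\Pb(t \notin K)>0$. Then there are $\gamma>0$ and group words $f_n$, in $t$ and finitely many Haar elements, such that $|f_n| \leq 1/n$ whenever $t \in K$, and $\Pb(|f_n| \geq 1) \geq \gamma$.
\end{lem}
\begin{proof}
Let $2q>0$ be the Haar measure of $\{c : |c|>1\}$. Let $\cU$ be the compact set of conjugation-invariant laws on $S$ which give mass at least $q$ to $\{c : |c| \geq 1\}$. Suppose that $c$ and $c'$ are independent with laws in $\cU$. The law $\omega$ of $[c,c']$ is conjugation-invariant. It is not concentrated at $1$, since every non-trivial conjugacy class generates $S$. For non-trivial irreducible $\pi$, the operator $\int\pi\,d\omega$ is a scalar. Its modulus is less than $1$, because $\pi$ is faithful and $S$ has trivial centre. By compactness, the convolution powers of $\omega$ tend to Haar measure uniformly in the laws of $c$ and $c'$. So there is a fixed $r$ such that $\omega^{*r}$ always lies in $\cU$.

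\par Adjoin two Haar elements to $t$, giving a tuple $z$. By (F2), the support of its law contains a point $y \notin K \times S^2$ whose entries generate a dense subgroup. Let $x \in K \times S^2$, and let $\Gamma \leq S \times S$ be the closed group generated by the pairs $(x_i,y_i)$. It projects onto the second factor, so $\Gamma \cap (1 \times S)$ is normal in $1 \times S$. If this intersection were trivial, $\Gamma$ would be the graph of a continuous homomorphism from a closed subgroup of $S$ onto $S$. By dimension and simplicity this would be an automorphism taking $x$ to $y$, contrary to the invariance of $K$. Thus $1 \times S \leq \Gamma$, and some group word $w$ has $|w(x)|<1/(4r)$ and $|w(y)|>1$. By compactness there are group words $w_1,\dots,w_d$ and a neighbourhood $Y$ of $y$ such that
\[ \min_i |w_i| < 1/(4r) \ \text{ on } K \times S^2, \qquad \min_i |w_i|>1 \ \text{ on } Y. \]

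\par For group words $f,f'$ in $z$ and further Haar elements, let $f \star f'$ be the product of $r$ commutators of a copy of $f$ with a copy of $f'$. All $2r$ copies use the same $z$, but each has its own further Haar elements. Fix a value of $z$. If the conditional laws of $f$ and $f'$ lie in $\cU$, then so does that of $f \star f'$. If always $|f| \leq s$ and $|f'| \leq s'$, then always $|f \star f'| \leq 2rss'$.

\par Put $c_{i,0} = hw_i(z)h^{-1}$ with $h$ a Haar element, and $c_{i,n+1} = c_{i,n} \star c_{i,n}$. Let
\[ f_n = (\cdots(c_{1,n} \star c_{2,n}) \star \cdots) \star c_{d,n}. \]
For $z \in Y$ the conditional law of $f_n$ lies in $\cU$, so we may take $\gamma = q\,\Pb(z \in Y)$. For $t \in K$ there is an $i$ with $2r|c_{i,n}| \leq 2^{-2^n}$, and hence $|f_n| \leq (4r)^d2^{-2^n}$. A subsequence is as required.
\end{proof}

For a finite set $\Sigma \subseteq S$ and $t \in S^\Sigma$, define
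\[ D(t) = \min_{\alpha \in \Aut(S)} \ \max_{\sigma \in \Sigma} \|t_\sigma-\alpha(\sigma)\|. \]

\begin{thm} \label{constants}
Let $\Sigma \subseteq S$ be finite and let $\theta,\beta>0$. There is a tuple $w=(w_\sigma)_{\sigma \in \Sigma}$ of words in finitely many Haar elements such that $\Pb(D(w)<\theta)>1-\beta$.
\end{thm}
\begin{proof}
We may assume that $\Phi \subseteq \Sigma$ and $\theta \leq \rho$. Call a random tuple \emph{attainable} if its law is a limit of laws of tuples of words in Haar elements. Attainability is preserved by taking limits of laws, by applying words, and by adjoining Haar elements. Let $K = \{D \leq \theta/2\}$. By compactness, there is an attainable $t \in S^\Sigma$ which maximises the probability of the event $E=\{t \in K\}$. This probability is positive, as $K$ has interior. It is enough to prove that it is $1$, so suppose otherwise.

\par Let $(t,z)$ be any attainable tuple extending $t$, where $z$ may repeat entries of $t$. Apply Lemma~\ref{inverse} to each entry of $z$, conditionally on $E$, and take a limit of the joint laws. We get an attainable tuple $(t,z,\bar z)$ with $\bar z_i = z_i^{-1}$ almost surely on $E$. Indeed the law of $(t,z)$ stays fixed, and the sets $\{t \in K,\ |z_i\bar z_i| \leq \eps\}$ are closed.

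\par We claim that there is an attainable extension $(t,c)$ such that
\begin{equation} \label{switch}
c=1 \text{ almost surely on } E \qquad\text{and}\qquad \Pb(c \neq 1)>0.
\end{equation}
If one of the tuples $(t,z,\bar z)$ above has $\Pb(z_i\bar z_i \neq 1)>0$, take $c=z_i\bar z_i$. If none does, then we may adjoin true inverses to every attainable extension of $t$. In that case the tuples $(t,f_n)$ from Lemma~\ref{flag} are attainable, and a limit point of their laws satisfies \eqref{switch}.

\par Adjoin Haar elements $g_1,g_2$ to $(t,c)$, and then $\bar g_1,\bar g_2$ as above. Choose a point $y$ in the support of the joint law at which $t \notin K$, $c \neq 1$, and $g_1,g_2$ generate a dense subgroup. Let $\cW$ be the set of words in $c,g_1,g_2,\bar g_1,\bar g_2$ which become trivial in the free group under $c \mapsto 1$, $\bar g_i \mapsto g_i^{-1}$. Every word of $\cW$ equals $1$ almost surely on $E$.

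\par Let $\Gamma$ be the closure of the set of values of $\cW$ at $y$. By (F1) it is a subgroup, and it contains $c \neq 1$. If $w \in \cW$, then $g_iw\bar g_i$ and $g_i\bar g_i$ lie in $\cW$, so $\Gamma$ contains
\[ (g_iw\bar g_i)(g_i\bar g_i)^{-1} = g_iwg_i^{-1}. \]
By (F1) and density, $\Gamma$ is normal. Hence $\Gamma=S$.

\par We can therefore choose $v_\sigma \in \cW$ with $\|t_\sigma v_\sigma-\sigma\|<\theta/2$ at $y$, for each $\sigma \in \Sigma$. The tuple $(t_\sigma v_\sigma)$ is attainable. It lies in $K$ almost surely on $E$, and also on a neighbourhood of $y$ disjoint from $E$. This contradicts the choice of $t$.
\end{proof}

\section{Compact Lie Groups}

We now construct parallel pairs which contract distances by a factor much larger than their weight. We start with a simple group and with constants as the auxiliary letters.

\begin{lem} \label{select}
Let $S$ be a simple group. There are a finite set $\Sigma \subseteq S$ and a constant $C$ with the following property. For each $j \geq 1$ there are $\theta>0$ and a parallel pair $(p,q)$ of weight at most $C^j$, with auxiliary letters $t=(t_\sigma)_{\sigma \in \Sigma}$, such that
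\[ \|p-q\| \leq C^j2^{-2^j}\|x-y\| \]
for all $x,y \in S$ and all $t \in S^\Sigma$ with $D(t)<\theta$.
\end{lem}
\begin{proof}
Let $\Sigma$ be a finite $\rho$-dense set which contains $\Phi$ and is closed under inversion. First suppose that $t_\sigma=\sigma$ for all $\sigma$. For $\sigma \in \Sigma$ we can write $\tau^j(x\sigma)=xI_\sigma(x)$, where $I_\sigma$ is a word in $x$ and $\Sigma$ with fewer than $|\Phi|^j$ occurrences of $x$. If $|x\sigma| \leq \rho$, then $\|I_\sigma(x)-x^{-1}\| \leq 2^{-2^j}$ by \eqref{twirl}.

\par List $\Sigma^2$ as $(\sigma_i,\sigma'_i)$ for $1 \leq i \leq r$. Put $p_0=x$, $q_0=y$ and
\[ p_i = p_{i-1}c_iq_{i-1}, \qquad q_i = q_{i-1}c_ip_{i-1}. \]
Here $c_i$ is the formal inverse of $p_{i-1}$, with $x^{-1}$ replaced by $I_{\sigma_i}(x)$, with $y^{-1}$ replaced by $I_{\sigma'_i}(y)$, and with the inverse of each constant read as a constant. Each $(p_i,q_i)$ is parallel, of weight at most $M=(2+|\Phi|^j)^r$. The matrix identity
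\[ pcq-qcp = (pc-1)(q-p)-(q-p)(cp-1) \]
shows that $\|p_i-q_i\| \leq 2|p_{i-1}c_i|\,\|p_{i-1}-q_{i-1}\|$. We also have $\|p_i-q_i\| \leq 2\|p_{i-1}-q_{i-1}\|$ by Lemma~\ref{parallel}(i). For any $x$ and $y$ there is an $i$ with $|x\sigma_i| \leq \rho$ and $|y\sigma'_i| \leq \rho$, and for this $i$ we have $|p_{i-1}c_i| \leq M2^{-2^j}$. Hence
\[ \|p_r-q_r\| \leq 2^rM2^{-2^j}\|x-y\|. \]

\par Automorphisms are isometries, so the same bound holds whenever $D(t)=0$. By Lemma~\ref{parallel}(iii), allowing $D(t)<\theta$ adds at most $Ml(p_r)\theta\|x-y\|$. As $r$ does not depend on $j$, it remains only to take $\theta$ small enough.
\end{proof}

Call a law on a compact Lie group $H$ \emph{spread} if it is invariant under left multiplication by $H^{\sss}$.

\begin{thm} \label{scheme}
Let $H$ be a closed subgroup of $U(k)$ and let $\lambda>0$. There are $0<\beta \leq 1/16$, a parallel pair $(p,q)$ of weight at most $\beta^{-\lambda}$ with auxiliary letters $z=(z_1,\dots,z_d)$, and an open set $\Omega \subseteq H^d$, such that
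\begin{enumerate}[(i)]
\item $\|p-q\| \leq \beta\|x-y\|$ for all $x,y \in H$ and $z \in \Omega$;
\item $\nu^{\otimes d}(\Omega)>1-\beta$ for every spread law $\nu$ on $H$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $N=[H:H^0]$, and let $Z$ be the centre of $H^0$. Write $H^0/Z$ as a product $S_1 \times \dots \times S_m$ of simple groups, with projections $\phi_i \colon H^0 \to S_i$. If $m=0$ we can take $(x^Ny^N,y^Nx^N)$ and any sufficiently small $\beta$, so assume that $m \geq 1$. Let $j$ be large and put $\beta=2^{-2^{j-1}}$.

\par Begin with the pair $(x^N,y^N)$, whose values lie in $H^0$. For $i=1,\dots,m$ in turn, substitute the current pair into the pair which Lemma~\ref{select} gives for $S_i$ and $j$. Denote the auxiliary letters of the latter by $t^{(i)}$ and its tolerance by $\theta_i$. Call the resulting pair $(P,Q)$, and let $(p,q)=(PQ,QP)$.

\par Suppose that each $t^{(i)}$ has entries in $H^0$ and satisfies $D(\phi_i(t^{(i)}))<\theta_i$. In the quotient $S_i$, the $i$th substitution contracts as in Lemma~\ref{select}, and every other substitution expands by at most its weight. Since $\phi_i$ is Lipschitz, $|\phi_i(P^{-1}Q)| \leq e^{O(j)}2^{-2^j}\|x-y\|$. Consequently
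\[ \|p-q\| \leq 2\dist(P^{-1}Q,Z) = O\big(\max_i|\phi_i(P^{-1}Q)|\big) \leq e^{O(j)}2^{-2^j}\|x-y\|. \]
The weight of $(p,q)$ is $e^{O(j)}$. Fix $j$ so large that $\beta \leq 1/16$, the weight is at most $\beta^{-\lambda}$, and the contraction factor is at most $\beta$.

\par It remains to produce the tuples $t^{(i)}$. Let $z_1,\dots,z_N$ be independent with spread law $\nu$. The element $(z_1\cdots z_N)^N$ always lies in $H^0$. With probability at least $N^{-N}$, all of $z_1,\dots,z_N$ lie in a single component. Conditionally on this, their product lies in $H^0$ and has Haar law in each $S_i$. Thus the law of $\phi_i((z_1\cdots z_N)^N)$ dominates $N^{-N}\omega_i$, where $\omega_i$ is the law of the $N$th power of a Haar element of $S_i$.

\par The law $\omega_i$ has full support, so $\|\int\pi\,d\omega_i\|<1$ for all non-trivial irreducible $\pi$. Therefore, for products of more and more independent copies of $(z_1\cdots z_N)^N$, the law of the image in $S_i$ tends to Haar measure, uniformly in $\nu$. Take the words which Theorem~\ref{constants} gives for $S_i$, $\theta_i$ and $\beta/(2m)$, and replace their Haar elements by sufficiently long products of this kind, in disjoint sets of letters. Use the resulting words as $t^{(i)}$. The open set $\Omega$ on which $D(\phi_i(t^{(i)}))<\theta_i$ for all $i$ satisfies (i) and (ii).
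\end{proof}

\section{Unitary Groups}

Fix $k \geq 2$ and put $G=U(k)$. We shall see that, away from a bounded number of exceptional scales, random words in two given matrices look like samples from a spread law on a subgroup. Theorem~\ref{scheme} contracts the error along that subgroup. The error across it is controlled because a random word of length $t$ moves a nearly fixed vector by an amount proportional to $\sqrt t$. This is where the exponent $1/2$ enters. We first describe the relevant subgroups by vectors.

\begin{lem} \label{list}
There are closed subgroups $H_1,\dots,H_m$ of $G$, finite-dimensional unitary representations $\pi_1,\dots,\pi_m$, open subsets $O_i$ of their spaces, and a conjugate $H_\xi$ of $H_i$ for each $\xi \in O_i$, with the following properties.
\begin{enumerate}[(i)]
\item $\dist(g,H_\xi)=O(\|g\xi-\xi\|)$, uniformly for $g \in G$ and $\xi \in O_i$.
\item If $\xi_n \to \xi$ in $O_i$, then $H_{\xi_n}=g_nH_\xi g_n^{-1}$ for some $g_n \to 1$.
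\item Every closed subgroup $\Gamma$ of $G$ fixes a vector $\xi$ in some $O_i$ such that $\|\xi\| \leq 1$ and $H_\xi^{\sss} \leq \Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ be any closed subgroup. By (F4) it is the stabiliser of a unit vector $\zeta$. The orbit $G\zeta$ is a compact submanifold diffeomorphic to $G/H$. On a small invariant tubular neighbourhood $O$ of it, the nearest point projection $r$ is equivariant and Lipschitz. For $\xi \in O$ let $H_\xi$ be the stabiliser of $r(\xi)$. Then (ii) holds. So does (i), because $\dist(g,H_\xi)=O(\|gr(\xi)-r(\xi)\|)$ and $gr(\xi)=r(g\xi)$.

\par Let $\Gamma$ be a closed subgroup close to $H$ in the Hausdorff metric, and let $\xi$ be the average of $\zeta$ over $\Gamma$. Then $\xi$ is fixed by $\Gamma$, has norm at most $1$, and is close to $\zeta$. So $\Gamma \leq H_\xi = gHg^{-1}$ with $g$ close to $1$, and $g^{-1}\Gamma g$ is a subgroup of $H$ which is close to $H$. Fix a pair generating a dense subgroup of $H^{\sss}$, and write its two entries as products of commutators in $H^0$. Approximating the elements in these commutators shows that $g^{-1}\Gamma g \cap H^{\sss}$ contains a nearby pair. By (F2), $H^{\sss} \leq g^{-1}\Gamma g$ once $\Gamma$ is close enough to $H$.

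\par Thus (iii) holds on a neighbourhood of $H$. The closed subgroups of $G$ form a compact space, so finitely many such neighbourhoods cover it.
\end{proof}

Fix these objects. Given $A,B \in G$, put $P_i=\frac12(\pi_i(A)+\pi_i(B))$. A \emph{$T$-random word} is obtained by choosing a length uniformly from $\{0,\dots,T-1\}$, and then a uniformly random word of that length over $\{a,b\}$.

\begin{lem} \label{diffuse}
Suppose that $\|\xi\| \leq 1$ and $\|(1-P_i)\xi\| \leq \eta$, where $0<T\eta \leq 1$. Then $A$ and $B$ move $\xi$ by at most $2\sqrt\eta$. For $s \geq 1$, a $T$-random word moves $\xi$ by more than $2s\sqrt{T\eta}$ with probability $O(e^{-cs^2})$. Here $c>0$ and the implied constant depend only on $\dim\pi_i$.
\end{lem}
\begin{proof}
The mean of $\|A\xi-\xi\|^2$ and $\|B\xi-\xi\|^2$ is $2\operatorname{Re}\langle(1-P_i)\xi,\xi\rangle \leq 2\eta$, which gives the first claim. For a random product of fixed length $t<T$ we have
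\[ g_1\cdots g_t\xi-\xi = \sum_{r=1}^t g_1\cdots g_{r-1}(P_i-1)\xi + \sum_{r=1}^t g_1\cdots g_{r-1}(g_r-P_i)\xi. \]
The first sum has norm at most $T\eta \leq \sqrt{T\eta}$. The second is a martingale whose increments have norm at most $2\sqrt\eta$. Apply Azuma's inequality to each of its real coordinates.
\end{proof}

For a given $\lambda>0$, apply Theorem~\ref{scheme} to each $H_i$, obtaining $\beta_i$, $(p_i,q_i)$, $d_i$ and $\Omega_i$. Let $\xi \in O_i$. Call a tuple in $G^{d_i}$ \emph{successful for $\xi$} if its entries have nearest points in $H_\xi$ which, taken as the auxiliary letters, give $\|p_i-q_i\| \leq \beta_i\|x-y\|$ for all $x,y \in H_\xi$.

\begin{lem} \label{plateau}
Fix $\lambda$, and let $R$ be a sufficiently large integer. Let $A,B \in G$, let $T$ be a positive multiple of $R$, and let $0<\theta \leq 1/R$. Suppose that none of the operators $1-P_i$ has a singular value in $(\theta/T,R^2/T)$. Then there are $i$ and $\xi \in O_i$, with $\|\xi\| \leq 1$ and $\|(1-P_i)\xi\| \leq \theta/T$, such that $d_i$ independent $T$-random words are successful for $\xi$ with probability greater than $1-\beta_i$.
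\end{lem}
\begin{proof}
Suppose that there is a sequence of counterexamples with $R \to \infty$. Write $\mu_t$ for the law of the value of a $t$-random word. After passing to a subsequence, $\mu_{T/R} \to \mu$ and $\mu_T \to \nu$. The total variation distance between $\mu_{T/R}*\mu_T$ and $\mu_T$ is at most $1/R$, so $\mu*\nu=\nu$. Let $\Gamma$ be the closed group generated by the support of $\mu$. In any finite-dimensional unitary representation $\pi$, a vector in the image of $\int\pi\,d\nu$ is fixed by $\int\pi\,d\mu$. By strict convexity of the norm it is fixed by $\Gamma$. Therefore $\nu$ is invariant under left multiplication by $\Gamma$.

\par Let $\zeta \in O_i$ be the vector which Lemma~\ref{list}(iii) gives for $\Gamma$, and put
\[ \zeta' = \frac RT\sum_{t<T/R}P_i^t\zeta. \]
Then $\zeta' \to \int g\zeta\,d\mu(g)=\zeta$, and $\|(1-P_i)\zeta'\| \leq 2R/T$. Let $\xi$ be the orthogonal projection of $\zeta'$ onto the span of the right singular vectors of $1-P_i$ with singular value at most $\theta/T$. All other singular values are at least $R^2/T$, so $\|\xi-\zeta'\| \leq 2/R$. Thus $\xi \to \zeta$, and eventually $\xi \in O_i$. Also $\|\xi\| \leq 1$ and $\|(1-P_i)\xi\| \leq \theta/T$.

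\par For $t<T$ we have $\|(1-P_i^t)\xi\| \leq \theta$, and hence
\[ \int\|g\xi-\xi\|^2\,d\mu_T(g) \leq 2\theta \to 0. \]
So $\nu$ is supported on the stabiliser of $\zeta$, which lies in $H_\zeta$. Since $H_\zeta^{\sss} \leq \Gamma$, it is a spread law on $H_\zeta$.

\par Move a sample from $\mu_T$ to a nearest point of $H_\xi$, and conjugate it into $H_\zeta$ using Lemma~\ref{list}(ii). By Lemma~\ref{list}(i), the resulting laws on $H_\zeta$ converge to $\nu$. Identify $H_\zeta$ with $H_i$ by a fixed conjugation. As $\Omega_i$ is open, Theorem~\ref{scheme} shows that the probability of success eventually exceeds $1-\beta_i$. This is a contradiction.
\end{proof}

\begin{thm} \label{main}
For every fixed $k \geq 2$ we have $\delta_{U(k)}(L)=L^{-1/2+o(1)}$ as $L \to \infty$.
\end{thm}
\begin{proof}
The lower bound follows from Theorem~\ref{lower}. Put $d=\sum_i\dim\pi_i$, which depends only on $k$. We show that for each $n \geq 1$ and all sufficiently large integers $R$,
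\begin{equation} \label{goal}
\delta_G(R^{2n+1}) \leq 4R^{-n+8\cdot3^d}.
\end{equation}
This is enough, since $\delta_G$ is non-increasing and $(n-8\cdot3^d)/(2n+1) \to 1/2$.

\par Fix $n$. Put $\kappa=8k^2(3n+2)$ and $\lambda=1/(3\kappa nm)$, and take the pairs $(p_i,q_i)$ for this $\lambda$. Implied constants below may depend on $k$, $n$ and these pairs, but not on $R$, $A$ or $B$.

\smallskip
\par \emph{The words.} Start with $(U,V)=(a,b)$ and carry out stages $j=1,\dots,n$. Stage $j$ consists of
\[ J_i = \left\lceil \frac{\kappa\log R}{\log(1/\beta_i)} \right\rceil \]
rounds of type $i$, for each $1 \leq i \leq m$. A round of type $i$ replaces $(U,V)$ by $(p_i,q_i)$, with $U$ and $V$ substituted for $x$ and $y$, and with new independent $R^{2j}$-random words substituted for the auxiliary letters. The words $U$ and $V$ stay distinct and of equal length.

\par There are $O(\log R)$ rounds. The product $W$ of their weights satisfies
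\[ W \leq \prod_i \beta_i^{-\lambda nJ_i} = O(R^{\lambda\kappa nm}) = O(R^{1/3}). \]
So at all times $U$ and $V$ are products of $O(W\log R)$ \emph{pieces}, each of which is a single letter or one of the random words. In particular, the final words have length at most $R^{2n+1}$.

\smallskip
\par \emph{Good and bad stages.} Fix $A,B \in G$. We classify the stages recursively, writing $f_j$ for the number of bad stages among the first $j$. Put $\theta_j=R^{-4f_{j-1}-10}$. Stage $j$ is \emph{bad} if some $1-P_i$ has a singular value in $(\theta_jR^{-2j},R^{2-2j})$, and \emph{good} otherwise. This does not depend on the random words.

\par A singular value $R^{-2t}$ spoils stage $j$ only if $j-1<t<j+2f_{j-1}+5$. If the first stage it spoils is $j$, it therefore spoils at most $2f_{j-1}+7$ stages. Order the singular values by the first stage they spoil. If $F_r$ is the number of stages spoiled by the first $r$ of them, then $F_r \leq 3F_{r-1}+7$. There are $d$ singular values, so
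\begin{equation} \label{fewbad}
f_n \leq 4\cdot3^d.
\end{equation}

\par For each good stage $j$, let $i$ and $\xi$ be given by Lemma~\ref{plateau} with $T=R^{2j}$ and $\theta=\theta_j$. Consider the following conditions.
\begin{enumerate}[(a)]
\item At least half of the rounds of type $i$ in stage $j$ draw a tuple which is successful for $\xi$.
\item For each $h \leq j$, every random word drawn in stage $h$ moves $\xi$ by at most $2\sqrt{\theta_j}\,R^{h-j}\log R$.
\end{enumerate}
Condition (a) fails with probability at most $2^{J_i}\beta_i^{J_i/2} \leq \beta_i^{J_i/4} \leq R^{-\kappa/4}$. By Lemma~\ref{diffuse}, the probability that (b) fails decays faster than any power of $R$. Hence both conditions hold for all good stages, except with probability $O(R^{-\kappa/4})$. Assume that they do.

\smallskip
\par \emph{The error.} Let $E=\|U(A,B)-V(A,B)\|$, and let $E_j$ be its value after stage $j$. We prove by induction that
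\begin{equation} \label{error}
E_j \leq 2R^{-j+2f_j}.
\end{equation}
This is clear for $j=0$. If stage $j$ is bad, it follows from $E_j \leq WE_{j-1}$.

\par Suppose that stage $j$ is good, with $i$ and $\xi$ as above. Let $h \leq j$. By induction and Lemma~\ref{parallel}(i), throughout stage $h$ we have
\[ E \leq WE_{h-1} \leq R^{2-h+2f_{j-1}}. \]
By (b) and the first claim of Lemma~\ref{diffuse}, throughout stage $h$ every product of consecutive pieces of $U$ or $V$ moves $\xi$ by at most
\[ s_h = \sqrt{\theta_j}\,R^{1+h-j}. \]
By the choice of $\theta_j$, it follows that $s_hE \leq R^{-j-2}$ throughout stage $h$.

\par Put $N=\|(\pi_i(U)-\pi_i(V))\xi\|$. Initially $N \leq 4\sqrt{\theta_j}\,R^{-j} \leq R^{-j-2}$. Apply Lemma~\ref{parallel}(ii) in the representation $\pi_i$, which is Lipschitz. A round of weight $M$ in any stage $h \leq j$ changes $N$ to at most $M(N+O(R^{-j-2}))$. Therefore, until the end of stage $j$,
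\[ N = O(R^{-j-2}W\log R), \qquad\text{and so}\qquad N \leq R^{-j-1}. \]

\par Now consider a successful round of type $i$ in stage $j$. By Lemma~\ref{list}(i), there are $U',g \in H_\xi$ with $\|U-U'\|=O(s_j)$ and $\|U^{-1}V-g\|=O(N)$. The auxiliary values are also within $O(s_j)$ of $H_\xi$. Put $V'=U'g$. Then $\|V-V'\|=O(s_j+N)$, and
\[ (V-U)-(V'-U') = (U-U')(U^{-1}V-1)+U'(U^{-1}V-g) \]
has norm $O(s_jE+N)=O(R^{-j-1})$. Evaluated at $U'$, $V'$ and the nearest points of the auxiliary values, the pair $(p_i,q_i)$ contracts by the factor $\beta_i$. By Lemma~\ref{parallel}(iii), the round therefore changes $E$ to at most
\[ \beta_iE+O(R^{-j-1}). \]
Every other round multiplies $E$ by at most its weight. Using (a) and $\beta_i^{J_i/2} \leq R^{-\kappa/2} \leq R^{-n-1}$, we get
\[ E_j \leq W\big(2\beta_i^{J_i/2}+O(R^{-j-1}\log R)\big) \leq R^{-j}. \]
This proves \eqref{error}.

\smallskip
\par \emph{All pairs of matrices.} By \eqref{fewbad} and \eqref{error}, for each fixed pair $(A,B)$ the final error is at most $2R^{-n+8\cdot3^d}$, except with probability $O(R^{-\kappa/4})$. The space $G^2$ has an $R^{-3n-1}$-dense subset of size $O(R^{2k^2(3n+1)})$. Since $\kappa/4=2k^2(3n+2)$, one choice of the random words works at every point of this subset. The final words have length at most $R^{2n+1}$, so moving to an arbitrary point of $G^2$ adds at most $2R^{-n}$ to the error. This proves \eqref{goal}.
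\end{proof}

The two words may be taken to have the same number of each letter, since replacing $(u,v)$ by $(uv,vu)$ at most doubles the length and the error. We also get a dichotomy for compact Lie groups.

\begin{cor} \label{lie}
Let $H$ be a closed subgroup of $U(k)$. If $H^0$ is abelian, then $\delta_H(L)=0$ for all large $L$. Otherwise $\delta_H(L)=L^{-1/2+o(1)}$.
\end{cor}
\begin{proof}
In the first case $H$ satisfies $a^Nb^N=b^Na^N$ with $N=[H:H^0]$. In the second case the upper bound follows from Theorem~\ref{main}, and there is a continuous homomorphism $\phi \colon SU(2) \to H$ with finite kernel. Let $u \neq v$ have length at most $L$. By Theorem~\ref{lower} and the connectedness of $SU(2)^2$, the group word $u^{-1}v$ takes a value $g \in SU(2)$ with $|g|=(eL)^{-1/2}$. For large $L$ we have $|\phi(g)| \geq c|g|$, where $c>0$ depends only on $\phi$.
\end{proof}

A \emph{quantum automaton} with $k$ states, in the measure-once sense of Moore and Crutchfield \cite{MC}, consists of matrices $A,B \in U(k)$, a unit row vector $\psi$ and an orthogonal projection $\Pi$. It accepts a word $w$ with probability $\|\psi\,w(A,B)\Pi\|^2$. Its \emph{gap} on two words is the absolute difference of their acceptance probabilities.

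\begin{cor}
For any two distinct words of length at most $L$, some quantum automaton with two states has gap at least $\frac12(eL)^{-1/2}$. For each fixed $k$, there are distinct words of length $L$ on which every quantum automaton with $k$ states has gap at most $L^{-1/2+o(1)}$.
\end{cor}
\begin{proof}
Choose $A,B \in SU(2)$ and $g=u^{-1}v$ as in the proof of Corollary~\ref{lie}. The eigenvalues of $g$ are $e^{\pm i\phi}$, where $0<\phi<\pi/2$ and $2\sin(\phi/2)=(eL)^{-1/2}$. Choose $\psi$ so that $\psi u$ has components of equal norm in the two eigenspaces of $g$. The unit vectors $\psi u$ and $\psi v$ then have inner product $\cos\phi$. The difference of the projections onto them has eigenvalues $\pm\sin\phi$, and projecting onto its positive eigenspace gives the gap $\sin\phi \geq \frac12(eL)^{-1/2}$.

\par For the second claim, the gap never exceeds $2\|u(A,B)-v(A,B)\|$. Take the words of equal length constructed in Theorem~\ref{main}, and extend both to length $L$ by a common suffix.
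\end{proof}

\end{document}
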